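\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{T}{Theorem}[section]
\newtheorem{Pro}[T]{Proposition}
\newtheorem{Le}[T]{Lemma}
\newtheorem{Co}[T]{Corollary}
\theoremstyle{definition}
\newtheorem{Defi}[T]{Definition}
\newtheorem{Rk}[T]{Remark}

\newcommand{\re}{\mathbb{R}}
\newcommand{\cL}{\mathbb{L}}
\newcommand{\cM}{\mathbb{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\title{\textbf{Hall Intervals in the Lagrange and Markov Dynamical Spectra of Negatively Curved Surfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Moreira and Roma\~na proved that the Lagrange and Markov spectra of the geodesic flow of a negatively curved surface have non-empty interior for typical metrics and typical functions. We remove the perturbation of the metric, for all closed surfaces and for finite-area surfaces whose curvature has bounded gradient. We also give explicit classes of functions for which both spectra contain an interval ending at the supremum. These include all continuous functions on the surface whose set of maxima has Hausdorff dimension less than $1$ and, in the closed case, all Morse functions on the unit tangent bundle. Examples show that the conditions on the functions cannot be dropped.
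\end{abstract}

\tableofcontents

\section{Introduction}

The classical \emph{Lagrange spectrum} consists of the finite values of
$$k(\alpha)=\limsup_{q\to\infty}\big(q\cdot\operatorname{dist}(q\alpha,\mathbb Z)\big)^{-1},\qquad \alpha\in\re\setminus\mathbb Q.$$
Perron's formula expresses $k(\alpha)$ as the upper limit of a function along an orbit of the continued fraction shift. Taking suprema instead gives the \emph{Markov spectrum}. Hall \cite{Hall} showed that both sets contain a half-line, and Freiman found the largest one (see \cite{CF}).

The same definitions make sense for the geodesic flow $\phi=(\phi^s)$ on the unit tangent bundle $\pi\colon SM\to M$ of a complete surface. For a continuous $F\colon SM\to\re$ put
$$m_F(v)=\sup_{s\in\re}F(\phi^sv),\qquad \ell_F(v)=\limsup_{s\to+\infty}F(\phi^sv).$$
The sets of finite values of $m_F$ and $\ell_F$ are the \emph{dynamical Markov and Lagrange spectra} $\cM(\phi,F)$ and $\cL(\phi,F)$. We say that $F$ has a \emph{Hall interval} if both contain $(t_0,\sup F)$ for some $t_0<\sup F$. When $\sup F=+\infty$, this is a Hall ray.

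For the height in a cusp of a hyperbolic surface, Schmidt and Sheingorn \cite{SS} found a Hall ray in the Markov spectrum. Artigiani, Marchese and Ulcigrai \cite{AMU} found one in the Lagrange spectrum, also for functions Lipschitz-close to the height. Parkkonen and Paulin \cite{PP} treated variable curvature in dimension at least $3$.

The closest work to ours is that of Moreira and Roma\~na \cite{MR}. They showed that, arbitrarily near any metric of finite area and pinched negative curvature on a surface, there is an open set of metrics for which both spectra have non-empty interior. This holds for a $C^2$-open and dense set of functions on $SM$, for a $C^2$-open and dense set of functions on $M$, and for the height function \cite[Theorems 1.1--1.3]{MR}. The metric is perturbed in order to apply the theory of stable intersections of Moreira and Yoccoz \cite{MY}. The related results on Anosov flows \cite{R} and on non-uniformly hyperbolic attractors \cite{RV} also perturb the dynamics. This leaves the following problem.

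\medskip
\noindent\textbf{Question:} Do the spectra contain intervals for \emph{every} metric? If so, for which functions, and is there a Hall interval?

\subsection{Statement of the Main Results}

We call a complete connected surface $M$ with a $C^3$ metric \emph{admissible} if it has finite area, its curvature $K$ lies between two negative constants, and $\nabla K$ is bounded. Every closed negatively curved surface is admissible, and so is every negatively curved surface of finite area with hyperbolic cusps. We write $HD$ for Hausdorff dimension.

For functions on the surface, no differentiability is needed.

\begin{T}\label{T1}
Let $M$ be admissible and let $A\subset M$ be a closed set, possibly empty, with $HD(A)<1$. There is a compact set $Q\subset M\setminus A$ such that, for every continuous $f\colon M\to\re$,
$$\Big[\max_Q f,\ \sup_M f\Big)\subset \cL(\phi,f\circ\pi)\cap\cM(\phi,f\circ\pi).$$
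In particular, $f\circ\pi$ has a Hall interval whenever $HD\{f=\sup f\}<1$.
\end{T}

The condition $\max_Qf<\sup_Mf$ is open for uniform convergence on compact sets. Hall intervals therefore exist on a $C^0$-open set of functions that contains every Morse function. The case $A=\emptyset$ gives a Hall ray for every continuous function that is unbounded above, such as the height function of \cite{PP}.

The next two results concern functions on $SM$.

\begin{T}\label{T2}
Let $M$ be admissible and $F\in C^2(SM,\re)$. Suppose that $\{F\ge t\}$ is compact for some $t<\sup F$, and that the Hessian of $F$ is nondegenerate at every global maximum. Then $F$ has a Hall interval. In particular, if $M$ is closed, every Morse function on $SM$ has a Hall interval.
\end{T}

\begin{T}\label{T3}
Let $M$ be admissible. There is a set $\mathcal U\subset C^1(SM,\re)$, open for $C^1$ convergence on compact sets, such that $\cL(\phi,F)\cap\cM(\phi,F)$ has non-empty interior for all $F\in\mathcal U$. Every $C^1$ function can be moved into $\mathcal U$ by adding a compactly supported smooth function that is arbitrarily small in the Whitney $C^\infty$ topology.
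\end{T}

Here a smooth function on $SM$ means the restriction of a smooth function on $TM$. Our last result shows that the dimension bound in Theorem \ref{T1} is optimal, that nondegeneracy cannot be omitted in Theorem \ref{T2}, and that Theorem \ref{T3} fails in every H\"older class below $C^1$.

\begin{T}\label{T4}
Let $M$ be closed and negatively curved.
\begin{enumerate}
\item[(a)] There is a smooth $f$ on $M$ with $HD\{f=\max f\}=1$ such that both spectra of $f\circ\pi$ are a single point.
\item[(b)] There is a smooth $F$ on $SM$, with exactly one global maximum point, whose spectra are countable.
\item[(c)] Let $0\le\alpha<1$. For a residual set of $F$ in the closure of the Lipschitz functions in $C^\alpha(SM,\re)$, both spectra have Lebesgue measure zero.
\end{enumerate}
\end{T}

The bound on $\nabla K$ is not assumed in \cite{MR}. We need it for Lemma \ref{dist}, and we obtain nothing new for non-compact surfaces on which $\nabla K$ is unbounded.

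Our method is as follows. For a level $t$ near the supremum, we build a curve of geodesics that touch $\{F>t\}$ and whose two endpoints move at comparable rates. The parameters for which the future or the past enters this set form a set too thin to cover the curve. The covering lemma is a form of the potential game of Fishman, Simmons and Urba\'nski \cite{FSU}, which Broderick, Fishman and Simmons \cite{BFS} used to reprove a lemma behind Hall's ray. Orbits avoiding small sets were studied earlier in \cite{BSW,D}. To pass from Markov values to Lagrange values we must join the future of a geodesic to its past. For this we use a counting argument in the spirit of Furstenberg's computation of the dimension of a subshift \cite{Fu}.

Section \ref{Prel} contains the geometric background, and Section \ref{Thin} introduces thin sets. Section \ref{Lag} gives the passage to Lagrange values. Section \ref{Supp} constructs the geodesics needed for Theorem \ref{T1}. Theorems \ref{T1}--\ref{T3} are proved in Section \ref{Final}, and Theorem \ref{T4} in Section \ref{Sharp}. The Appendix proves the distortion estimates.

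\section{Preliminaries}\label{Prel}

Let $M$ be admissible. After rescaling, $-b^2\le K\le-1$ and $|\nabla K|\le L$. Write $M=\Gamma\backslash X$, where $X$ is the universal cover. A tilde denotes the preimage of a set in $X$ or $SX$, and functions are lifted without change of notation.

The endpoints in $\partial X$ of the geodesic of $v\in SX$ are $v^-$ and $v^+$. The angle $\angle_o$ at a point $o\in X$ is a metric on $\partial X$, which we use to identify short arcs with intervals. The \emph{shadow} of a set, seen from $o$, consists of the $\xi\in\partial X$ for which the ray $[o,\xi)$ meets it. The shadow of $\overline B(x,r)$ is denoted by $\cO_o(x,r)$.

\subsection{Geodesic Flow}

Besides triangle comparison, we use the following standard facts.
\begin{enumerate}
\item[(G1)] The distance between two rays with the same endpoint is non-increasing. Balls and horoballs are convex. If two rays from a point outside a horoball both meet it, their entry points are at distance at most $2$ (see \cite[Section 2]{PP}).
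\item[(G2)] There is a $\Gamma$-invariant family $\cH$ of disjoint closed horoballs, finite modulo $\Gamma$, such that $\Gamma$ acts cocompactly on the complement of their interiors. The stabilizer of each acts cocompactly on its horocycles. Every $\Gamma$-orbit in $\partial X$ is dense (see \cite{E}). We write $H[T]$ for the concentric horoball at depth $T$ in $H$. If $M$ is closed, then $\cH=\emptyset$.
\item[(G3)] The flow is Anosov, with splitting $E^s\oplus\re\dot\phi\oplus E^u$. The unit vector $V_\xi(p)$ at $p$ pointing to $\xi\in\partial X$ is $C^1$ in $p$, with derivative continuous in $(p,\xi)$. The graph of $V_\xi$ is tangent to $E^{cs}=E^s\oplus\re\dot\phi$ (see \cite{HI}). We also put $E^{cu}=E^u\oplus\re\dot\phi$.
\item[(G4)] (Shadowing.) For each $\eps>0$ there is $\delta>0$, depending only on $\eps$ and $b$, with the following property. Any sequence of orbit segments of length at least $1$, each starting within $\delta$ of the end of the previous one, is $\eps$-shadowed by an orbit, up to a change of time. The error along a segment decays exponentially with the time to its nearest end.
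\end{enumerate}

We write $\alpha(v)$ and $\omega(v)$ for limit sets in $SM$.

\begin{Le}\label{glue}
Let $\eps,\delta$ be as in \emph{(G4)}. Let $v,w\in SM$ have relatively compact orbits, with $d(\omega(v),\alpha(w))<\delta$ and $d(\omega(w),\alpha(v))<\delta$. Then there is $u$, with relatively compact forward orbit, such that $\omega(u)$ contains the orbit of $v$ and is contained in the union of the two orbits and the closed $\eps$-neighborhood of their limit sets.
\end{Le}

\begin{proof}
Follow segments $\phi^{[-a_n,b_n]}v$ and $\phi^{[-a_n',b_n']}w$ alternately. The four sequences of times can be chosen to tend to infinity, with all jumps smaller than $\delta$. Let $u$ shadow these segments. Then $v\in\omega(u)$. A limit of points $\phi^{s_n}u$ lies in the closure of the two orbits if the time from $s_n$ to the nearest jump tends to infinity. If that time stays bounded, the limit is within $\eps$ of one of the limit sets.
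\end{proof}

\subsection{Shadows and Distortion}

Let $J(x,y)$ be the norm at $y$ of a normal Jacobi field along $[x,y]$ that vanishes at $x$ and has derivative of norm $1$ there. Put
$$W(x,y)=\max\{1,J(x,y)\}.$$
The following estimates are of a classical kind, going back to E.~Hopf. They are proved in the Appendix.

\begin{Le}\label{dist}
There is $C_0=C_0(b,L)$ such that the following hold.
\begin{enumerate}
\item[(a)] $W(x,y)=W(y,x)\ge e^{d(x,y)}/3$, and $\log W$ is $C_0$-Lipschitz in each variable. If $y\in[x,z]$, then $W(x,z)\ge W(x,y)W(y,z)$.
\item[(b)] $\angle_{o'}\le e^{C_0d(o,o')}\angle_o$ on $\partial X$.
\item[(c)] The shadow $\cO_o(x,r)$ has diameter at most $C_r/W(o,x)$, where $C_r$ depends only on $r,b,L$. If $d(o,x)\ge r+\sigma$ with $0<\sigma\le1$, its diameter is at most $2re^{C_0r}/(\sigma W(o,x))$.
\item[(d)] Let $z\in[o,\xi)$ and $z'\in[o,\xi')$ be equidistant from $o$, and let $0<\delta\le1$. If $W(o,z)\,\angle_o(\xi,\xi')\le e^{-C_0}\delta$, then $d(z,z')\le\delta$.
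\end{enumerate}
\end{Le}

\subsection{Coordinates on a Cross-Section}

A map $\psi$ is \emph{strictly differentiable} at $z_0$ if $\psi(z)-\psi(z')=D\psi(z_0)(z-z')+o(|z-z'|)$ as $z,z'\to z_0$. Such a map is Lipschitz near $z_0$. The chain rule and the inverse function theorem hold for this notion.

\begin{Le}\label{coord}
The maps $v\mapsto v^\pm$ are locally Lipschitz. Let $\Sigma$ be a $C^2$ cross-section through $v_0\in SX$, and use the angles at $o=\pi v_0$ as coordinates on $\partial X$ centered at $v_0^\pm$. Near $v_0$, the map $v\mapsto(v^-,v^+)$ on $\Sigma$ has a bi-Lipschitz inverse $z=(\zeta,\xi)\mapsto v(z)$. This inverse is strictly differentiable at $0$, with $\partial_\zeta v(0)\in E^{cs}$ and $\partial_\xi v(0)\in E^{cu}$.
\end{Le}

\begin{proof}
Let $\psi(p,\xi)$ be the angle of $V_\xi(p)$ in a local orthonormal frame. By (G3), $\partial_p\psi$ is continuous. By Lemma \ref{dist}(b), the difference quotients of $\psi$ in $\xi$ lie between $e^{-C_0d(o,p)}$ and $e^{C_0d(o,p)}$. So $(p,\xi)\mapsto V_\xi(p)$ is strictly differentiable at $(o,v_0^+)$, with invertible derivative. Hence $v\mapsto v^+$ is strictly differentiable at $v_0$, and its derivative has kernel $E^{cs}$. The same holds for $v\mapsto v^-$, with kernel $E^{cu}$. Now apply the inverse function theorem on $\Sigma$.
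\end{proof}

\section{Thin Sets}\label{Thin}

Fix $c\in(0,1)$. From now on, $C$ denotes constants depending only on $b,L,c$, and subscripts indicate further dependence. Let $|E|_c$ be the infimum of $\sum(\operatorname{diam}G_i)^c$ over the countable covers $(G_i)$ of $E$. We call $E$ \emph{null} if $|E|_c=0$. Sets of dimension less than $c$ are null. Countable unions and locally Lipschitz images of null sets are null. By Lemma \ref{dist}(b), the class of null subsets of $\partial X$ is independent of $o$ and is $\Gamma$-invariant.

\subsection{A Covering Lemma}

\begin{Defi}
Let $I$ be a compact interval and $\ell_n=2^{-n}|I|$. A set $E$ is \emph{$\eps$-thin in $I$} if $E\cap I=\bigcup_{n\ge0}E_n$, where $|E_n\cap I'|_c\le\eps\ell_n^c$ for every interval $I'\subset I$ of length at most $\ell_n$.
\end{Defi}

\begin{Rk}\label{prop}
Null sets are $0$-thin, and the constants add under unions. A set that is $\eps$-thin in $I$ is $8\eps$-thin in any subinterval of length at least $|I|/8$.

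Say that a homeomorphism $h\colon I\to h(I)$ has \emph{distortion at most $D$} if the ratio of any two of its difference quotients is at most $D$. If $E$ is $\eps$-thin in $h(I)$, then $h^{-1}(E)$ is $2D^2\eps$-thin in $I$. Indeed, rescale so that $|h(I)|=|I|$. Then $h(I')$ is covered by at most $2D$ intervals of length $\ell_n$, and $h^{-1}$ is $D$-Lipschitz.
\end{Rk}

The next lemma is the potential argument of \cite{FSU,BFS}.

\begin{Le}\label{game}
There is $\eps_0=\eps_0(c)>0$ such that no set that is $\eps_0$-thin in $I$ covers $I$.
\end{Le}

\begin{proof}
Assume $I=I_0=[0,1]$. Choose $N=2^m$ with $N^{1-c}\ge4$, and put $\eta=N^{-c}/2$ and $\eps_0=\eta/(4N)$. Let $E_j'$ be the union of the $E_n$ with $mj\le n<m(j+1)$. For any interval $I_j\subset I$ of length $N^{-j}$ we have $|E_j'\cap I_j|_c\le N\eps_0|I_j|^c$. So $E_j'\cap I_j$ has a cover $\mathcal G_j$ by nondegenerate intervals with $\sum|G|^c\le\frac\eta2|I_j|^c$.

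We choose nested closed intervals $I_j$, together with such covers, so that
$$\Phi_j:=\sum\big\{|G|^c:\ G\in\mathcal G_0\cup\dots\cup\mathcal G_j,\ G\cap I_j\ne\emptyset\big\}\le\eta|I_j|^c.$$
This holds for $j=0$. Given $I_j$, divide it into $N$ equal parts. Each $G$ counted in $\Phi_j$ is shorter than a part, so it meets at most two of them. For some part $I_{j+1}$, the old intervals therefore contribute at most $2\Phi_j/N\le\frac\eta2|I_{j+1}|^c$. Adding $\mathcal G_{j+1}$ completes the induction.

Since $\Phi_j\to0$, the point $\bigcap I_j$ lies in no interval of any $\mathcal G_j$. Hence it is not in $E$.
\end{proof}

A function $G$ on a rectangle $I^-\times I^+$ is \emph{$\mu$-regular} if its difference quotients in each variable have constant sign, with absolute values in $[\mu/|I^-|,2\mu/|I^-|]$ for the first variable and in $[\mu/|I^+|,2\mu/|I^+|]$ for the second. A maximum of $\mu$-regular functions with the same signs is $\mu$-regular.

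\begin{Co}\label{level}
Let $G$ be $\mu$-regular on $I^-\times I^+$, and let $z_0$ be the center of this rectangle. Let $E^\pm$ be $\eps_1$-thin in $I^\pm$, where $\eps_1=\eps_0/264$. Then $G$ takes every value $t$ with $|t-G(z_0)|\le\mu/4$ on $(I^-\setminus E^-)\times(I^+\setminus E^+)$.
\end{Co}

\begin{proof}
Let $I$ be the middle quarter of $I^+$. For each $\xi\in I$, the intermediate value theorem gives a unique $h(\xi)\in I^-$ with $G(h(\xi),\xi)=t$. The difference quotients of $h$ are, in absolute value, within a factor $2$ of $|I^-|/|I^+|$. So $h$ has distortion at most $4$ and $|h(I)|\ge|I^-|/8$. By Remark \ref{prop}, $E^+\cup h^{-1}(E^-)$ is $8(1+32)\eps_1$-thin in $I$. Apply Lemma \ref{game}.
\end{proof}

\subsection{Shadows of Small Obstacles}

Fix $o\in X$, an arc $I\subset\partial X$ with $|I|\le1$, and $\lambda\ge1$. A point $x$ is \emph{$\lambda$-remote} if $W(o,x)\ge1/(\lambda|I|)$. A horoball $H\in\cH$ is \emph{$\lambda$-remote} if $o\notin H$ and its point $x_H$ nearest to $o$ is $\lambda$-remote. For $\lambda=1/|I|$, every point is $\lambda$-remote.

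\begin{Le}\label{shadow}
Let $x_k$ be $\lambda$-remote points, with weights $a_k$ such that $\sum_{x_k\in B}a_k\le\eps$ for every unit ball $B$. Suppose that
$$G_k\subset\cO_o(x_k,2)\qquad\text{and}\qquad|G_k|_c\le a_kW(o,x_k)^{-c}.$$
Then $\bigcup G_k$ is $C\lambda^c\eps$-thin in $I$.
\end{Le}

\begin{proof}
For $n\in\mathbb Z$, let $E_n$ be the union of the $G_k$ with $\ell_n\le1/W(o,x_k)<2\ell_n$. Let $I'\subset I$ have length at most $\ell_n$. We claim that the points $x_k$ of this class with $G_k\cap I'\neq\emptyset$ lie in a ball of radius $C$.

If $\ell_n\ge e^{-C_0}$, they are at bounded distance from $o$. Otherwise take $\xi\in I'$ and $z\in[o,\xi)$ with $W(o,z)=e^{-C_0}/\ell_n$. By Lemma \ref{dist}(d), a ray from $o$ to $G_k\cap I'$ contains a point $z'$ within $1$ of $z$. It also contains a point $x'$ within $2$ of $x_k$. The numbers $W(o,z')$ and $W(o,x')$ are comparable, so Lemma \ref{dist}(a) bounds $W(z',x')$ and hence $d(z',x')$. This proves the claim.

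A ball of radius $C$ is covered by boundedly many unit balls, so $|E_n\cap I'|_c\le C\eps\ell_n^c$. The class $E_n$ is empty unless $\ell_n\le\lambda|I|$. Merging the classes with $n\le0$ gives the result.
\end{proof}

\begin{Co}\label{obst}
\emph{(a)} The union of the shadows of $H[T]$, over the $\lambda$-remote $H\in\cH$, is $C\lambda^ce^{-cT}$-thin in $I$.

\emph{(b)} Let $A\subset M$ be finite and $r\le1$. The union of the $\cO_o(x,r)$, over the $\lambda$-remote $x\in\wt A$ with $d(o,x)\ge2$, is $C_A\lambda^cr^c$-thin in $I$.
\end{Co}

\begin{proof}
Let $x_H'$ be the point of $H[T]$ nearest to $o$. By (G1), the shadow of $H[T]$ lies in $\cO_o(x_H,2)\cap\cO_o(x_H',2)$. By Lemma \ref{dist}(a),(c), its diameter is at most $Ce^{-T}/W(o,x_H)$. The horoballs are disjoint, and each contains a unit disc tangent to its boundary at $x_H$. So a unit ball contains boundedly many points $x_H$, and Lemma \ref{shadow} gives (a). Part (b) follows from Lemmas \ref{dist}(c) and \ref{shadow}.
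\end{proof}

\section{From Markov Values to Lagrange Values}\label{Lag}

For $\Omega\subset SM$ put $\Omega^-=\{w^-:w\in\wt\Omega\}$. We first show that, outside a null set of rays, the $\omega$-limit set has many pasts.

\begin{Le}\label{past}
There is a $\Gamma$-invariant null set $Z\subset\partial X$ with the following property. If the forward orbit of $v\in SX$ is relatively compact in $SM$ and $\omega(v)^-$ is null, then $v^+\in Z$.
\end{Le}

\begin{proof}
Fix $o$ and write $\|g\|=W(o,go)$ for $g\in\Gamma$. The symmetry of $W$ gives $\|g^{-1}\|=\|g\|$. Consider an integer $R\ge1$ and a finite set $\mathcal S\subset\Gamma$ with
\begin{equation}\label{small}
\sum_{g\in\mathcal S}\big(e^{-4C_0R}\|g\|\big)^{-c}\le\tfrac12.
\end{equation}
Let $\mathcal W$ be the set of products $h=g_1\cdots g_n$, with $n\ge1$ and $g_i\in\mathcal S$, that satisfy $\|h\|\ge\prod_i(e^{-4C_0R}\|g_i\|)$. Then $\sum_{h\in\mathcal W}\|h\|^{-c}\le1$. By Lemma \ref{dist}(c), the set $Z(R,\mathcal S)$ of points lying in $\cO_o(ho,2R)$ for infinitely many $h\in\mathcal W$ is null. Let $Z$ be the union of the $\Gamma$-translates of these countably many sets.

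Let $v$ be as in the statement, with geodesic $\gamma$. Choose $R$ so that $\gamma([0,\infty))$ stays within $R$ of $\Gamma o$. The backward endpoints of the lifts of vectors of $\omega(v)$ based in $\overline B(o,R)$ form a compact null set. Cover it by finitely many open arcs, with centers $\zeta_j$ and radii $r_j$, where $\sum r_j^c$ is as small as we wish. Take $z_j\in[o,\zeta_j)$ with $W(o,z_j)=e^{-C_0}/r_j$, and put
$$\mathcal S=\{g\in\Gamma:\ d(g^{-1}o,z_j)\le2R+1\text{ for some }j\}.$$
Each $j$ contributes a bounded number of elements, and they have $\|g\|$ comparable to $1/r_j$. These bounds do not depend on the cover. So we may assume that \eqref{small} holds and that $d(o,z_j)\ge2R+2$ for all $j$.

By the definition of $\omega(v)$ and compactness, there is $s_*$ with this property: if $s\ge s_*$ and $d(\gamma(s),ho)\le R$, then $h^{-1}v^-$ lies in one of the arcs. In that case Lemma \ref{dist}(d) and (G1) give $j$ and $s'\le s-1$ with $d(\gamma(s'),hz_j)\le R+1$. Since $s-s'$ is bounded, we may enlarge $s_*$ to ensure that $s'\ge0$. If $d(\gamma(s'),h'o)\le R$, then $h\in h'\mathcal S$.

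Start from any $s\ge s_*$ and iterate. We obtain times $0\le s_0<\dots<s_n=s$ with $s_0<s_*$, and elements $h_i=h_{i-1}g_i$ with $g_i\in\mathcal S$ and $d(\gamma(s_i),h_io)\le R$. By Lemma \ref{dist}(a),
$$\|h_0^{-1}h_n\|\ge e^{-2C_0R}\prod_{i=1}^nW(\gamma(s_{i-1}),\gamma(s_i))\ge\prod_{i=1}^n\big(e^{-4C_0R}\|g_i\|\big).$$
Thus $h=h_0^{-1}h_n\in\mathcal W$, and $h_0^{-1}v^+\in\cO_o(ho,2R)$ by (G1). There are only finitely many possibilities for $h_0$. Letting $s\to\infty$ shows that $v^+\in Z$.
\end{proof}

We add to $Z$ the countably many centers of the horoballs of $\cH$.

\begin{Defi}
Let $V\subset M$ be open, with compact complement. A geodesic $\gamma$ of $X$, or its projection, is \emph{$V$-good} if $\gamma(+\infty)\notin Z$ and $\gamma(s)\notin\wt V$ for all large $|s|$.
\end{Defi}

\begin{Pro}\label{lag}
Let $A\subset M$ be closed and null, and let $V\supset A$ be open with compact complement. There is a compact set $Q_V$ with
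$$\pi^{-1}(M\setminus V)\subset Q_V\subset SM\setminus\pi^{-1}(A)$$
such that the following holds. If $F$ is continuous, the geodesic of $v$ is $V$-good and $m_F(v)\ge\max_{Q_V}F$, then $m_F(v)\in\cL(\phi,F)$.
\end{Pro}

\begin{proof}
Let $\Lambda$ be the compact set of vectors whose geodesics miss $V$. Choose $\eps>0$ so that the closed $\eps$-neighborhood $\Lambda_\eps$ misses $\pi^{-1}(A)$, and take $\delta$ from (G4). Cover $\Lambda$ by finitely many sets $D_i$ of diameter less than $\delta$.

A \emph{bridge} from $D_i$ to $D_j$ is a relatively compact orbit that misses $\pi^{-1}(A)$, and whose $\alpha$- and $\omega$-limit sets lie in $\Lambda$ and meet $D_i$ and $D_j$ respectively. Choose one bridge for each pair $(i,j)$ that has one. Let $Q_V$ be the union of $\pi^{-1}(M\setminus V)$, $\Lambda_\eps$ and the chosen bridges. It is compact and misses $\pi^{-1}(A)$.

Let $v$ be as in the statement, so that $\alpha(v)\cup\omega(v)\subset\Lambda$. Let $\eta$ be the forward endpoint of a lift of a vector of $\alpha(v)$. By (G3) and Lemma \ref{coord}, the set $\{V_\eta(p)^-:p\in\wt A\}$ is null. By Lemma \ref{past}, $\omega(v)^-$ is not null. So there is $\zeta\in\omega(v)^-\setminus\{\eta\}$ such that the line from $\zeta$ to $\eta$ misses $\wt A$.

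The projection of this line has its $\alpha$-limit set in $\omega(v)$ and its $\omega$-limit set in $\alpha(v)$. It is therefore a bridge from some $D_i$ meeting $\omega(v)$ to some $D_j$ meeting $\alpha(v)$. Apply Lemma \ref{glue} to $v$ and the \emph{chosen} bridge for this pair. We obtain $u$ such that $\omega(u)$ contains the orbit of $v$ and lies in the union of that orbit and $Q_V$. Hence $\ell_F(u)=\max_{\omega(u)}F=m_F(v)$.
\end{proof}

\section{Construction of Supporting Geodesics}\label{Supp}

This section proves the geometric statement behind Theorem \ref{T1}.

\begin{Pro}\label{touch}
Let $A\subset M$ be closed and null. There is an open set $V\supset A$, with compact complement, such that for every non-empty open set $U\subset V$ some $V$-good geodesic meets $\overline U$ and misses $U$.
\end{Pro}

\subsection{Supporting Lines}

Orient $X$ and put $D=e^{2C_0}$. The next lemma requires no regularity of the open set. This is why Theorem \ref{T1} holds for continuous functions.

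\begin{Le}\label{lines}
Let $U_0\subset B(o,1)$ be open and non-empty. For each $\xi\in\partial X$ there is a unique line $\gamma_\xi$ ending at $\xi$ that meets $\overline{U_0}$ and has $U_0$ strictly on its left. Its backward endpoint $h(\xi)$ is a $D$-bi-Lipschitz function of $\xi$ for $\angle_o$.

There is also a constant $C_1$ with the following property. If $\sigma\le1$ and $0<\angle_o(\xi,\xi')\le\sigma/C_1$, then $\gamma_\xi$ and $\gamma_{\xi'}$ cross at a point $q$ within $\sigma$ of a segment joining two points of $\overline{U_0}$, and $\angle_q(\xi,\xi')\le\pi/2$.
\end{Le}

\begin{proof}
Let $\iota_p(\xi)$ be the other endpoint of the line through $p$ and $\xi$. Using the counterclockwise angle at $o$, lift $\iota_p$ to $\re$ so that $\xi<\iota_p(\xi)<\xi+2\pi$. This map is an isometry for $\angle_p$. By Lemma \ref{dist}(b), its difference quotients lie in $[1/D,D]$ when $d(o,p)\le1$. The required line is given by
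$$h(\xi)=\max_{p\in\overline{U_0}}\iota_p(\xi),$$
and the maximum has difference quotients in the same range.

We have $\angle_o(\xi,h(\xi))\ge\pi e^{-C_0}$. So if $\xi'-\xi$ is positive and small, then $\xi<\xi'<h(\xi)<h(\xi')<\xi+2\pi$, and the lines cross at a point $q$. Put $\theta=\angle_q(\xi,\xi')$. The two left half-planes meet in a wedge of angle $\pi-\theta$, bounded by a forward ray of one line and a backward ray of the other. Each of these rays contains a point of $\overline{U_0}$, say $p$ on the forward ray and $p'$ on the backward ray.

The angles of a triangle sum to at most $\pi$, so $\theta\le\angle_p(\xi,\xi')\le e^{C_0}\angle_o(\xi,\xi')$. Comparison with a Euclidean triangle gives $d(q,[p,p'])\le\theta\,d(p,p')\le2\theta$. The assertion follows for $C_1$ large.
\end{proof}

\begin{Le}\label{cusp}
There is a constant $\kappa\in(0,1/D)$ with the following property. Let $H'$ be a horoball, $o\in\partial H'$, and $\beta$ the tangent line to $\partial H'$ at $o$. A line whose endpoints are within $\angle_o$-distance $D\kappa$ of the respective endpoints of $\beta$ meets $H'$ only inside $B(o,1)$.
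\end{Le}

\begin{proof}
By comparison with the hyperbolic plane, every point of $H'\setminus B(o,1)$ is seen from $o$ at an angle at least $\arcsin\tanh\frac12$ from $\beta$. Again by comparison, the distance $d$ from $o$ to the given line satisfies $\cosh d\le1/\cos(D\kappa)$. By (G1), the line lies within $d$ of the two rays from $o$ to its endpoints. Its points outside $B(o,1)$ are therefore seen at an angle $O(\kappa)$ from $\beta$.
\end{proof}

\subsection{Proof of Proposition \ref{touch}}

\textbf{The set $V$.} Put $\eps_2=\eps_0/(6D^4)$. By Corollary \ref{obst}(a), the following holds for all large $T$. For every $o$, the union of the shadows of the $H[T-1]$ with $o\notin H$ is $\eps_2$-thin in every arc of length between $\kappa/D$ and $1$. Since $A$ is null, we can fix such a $T$ for which all the horocycles $\partial H[T]$ miss $\wt A$.

Let $A'$ be the part of $\wt A$ outside the horoballs $H[T]$. It is compact modulo $\Gamma$. Since $A$ is null, each point of $A'$ is the center of a closed disc of radius less than $1/2$ whose boundary misses $\wt A$. Finitely many $\Gamma$-orbits of such discs cover $A'$. We call these discs and the horoballs $H[T]$ \emph{cells}. By compactness, there is $\sigma\in(0,1)$ with $d(\partial\Delta,\wt A)>3\sigma$ for every cell $\Delta$.

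Now cover $A'$ by finitely many $\Gamma$-orbits of open balls $B_k=B(x_k,r_k)$, with $x_k\in A'$ and $r_k<\sigma$, such that
$$\sum_{x_k\in B}r_k^c\le\eps\quad\text{for every unit ball }B.$$
This is possible for any $\eps>0$, because $A$ is null and a unit ball contains boundedly many points of each $\Gamma$-orbit in $A'$. We choose $\eps$ below, in terms of $\sigma$ only.

Let $\wt V$ be the union of the $B_k$ and the interiors of the $H[T]$. It contains $\wt A$ and is covered by the cells. For any cell $\Delta$, either $B_k\subset\operatorname{int}\Delta$ or $d(x_k,\Delta)>3\sigma$.

\medskip
\noindent\textbf{A curve of supporting lines.} Let $U\subset V$ be open and non-empty. We choose a cell $\Delta$, a point $o\in\Delta$ and an arc $I$ of length $\kappa$. We then apply Lemma \ref{lines} to $U_0=\wt U\cap\Delta\cap B(o,1)$. In both cases below, $\wt U$ misses $\partial\Delta$, so $U_0$ is open.
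\begin{itemize}
\item Suppose that $\wt U$ meets a horoball cell $\Delta$. By (G2), the closure of $\wt U\cap\Delta$ has a point $o$ of least depth. The concentric horoball $H'$ through $o$ contains $\wt U\cap\Delta$. Its tangent line at $o$, suitably oriented, is therefore a line $\gamma_{\xi_0}$. Take $I\ni\xi_0$.
\item Otherwise, let $\Delta$ be a disc cell meeting $\wt U$, let $o\in\wt U\cap\Delta$, and take any $I$.
\end{itemize}
For $\xi\in I$, the line $\gamma_\xi$ misses $\wt U\cap\Delta$. This follows from Lemma \ref{cusp} in the first case, and from $\Delta\subset B(o,1)$ in the second. If $o$ lies in some $H\in\cH$, then $\gamma_\xi$ also misses $\wt U\cap H[T]$, which is either $\wt U\cap\Delta$ or empty.

Parametrize $\gamma_\xi$ so that $\gamma_\xi(0)\in\overline{U_0}$. Its two halves stay within $1$ of $[o,\xi)$ and $[o,h(\xi))$.

\medskip
\noindent\textbf{Claim:} If $B_k\not\subset\Delta$, then
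$$\big|\{\xi\in I:\gamma_\xi\cap B_k\ne\emptyset\}\big|_c\le C_\sigma r_k^c\,W(o,x_k)^{-c}.$$

\begin{proof}[Proof of Claim]
Divide $I$ into $O(1/\sigma)$ arcs of length at most $\sigma/C_1$. Suppose that $\xi\ne\xi'$ lie in one of them and that both lines meet $B_k$. The set $\Delta\cap\overline B(o,1)$ is convex. So the crossing point $q$ of Lemma \ref{lines} satisfies $d(q,o)\le2$ and $d(q,x_k)\ge2\sigma\ge r_k+\sigma$.

The shadow $\cO_q(x_k,r_k)$ contains an endpoint of each line. Since $\theta=\angle_q(\xi,\xi')\le\pi-\theta$, its diameter is at least $\theta$. Lemma \ref{dist}(a)--(c) now gives $\angle_o(\xi,\xi')\le Cr_k/(\sigma W(o,x_k))$.
\end{proof}

\noindent\textbf{Choice of the line.} For $B_k\not\subset\Delta$, let $G_k^+$ be the set of $\xi\in I$ for which the forward half of $\gamma_\xi$ meets $B_k$. Let $G_k^-$ be the set of $h(\xi)$, with $\xi\in I$, for which the backward half meets $B_k$. Both sets lie in $\cO_o(x_k,2)$. By the Claim and Lemma \ref{shadow}, $\bigcup G_k^+$ and $\bigcup G_k^-$ are $C_\sigma\eps$-thin in $I$ and $h(I)$ respectively. Fix $\eps$ so that $C_\sigma\eps\le\eps_2$. This choice does not depend on $U$.

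Let $E^\pm$ be the union of $\bigcup G_k^\pm$, the set $Z$, and the shadows of the $H[T-1]$ with $o\notin H$. Since $h$ has distortion at most $D^2$, the set $E^+\cup h^{-1}(E^-)$ is $(2+4D^4)\eps_2$-thin in $I$. By Lemma \ref{game}, some $\xi\in I$ avoids it.

The line $\gamma_\xi$ can meet $\wt V$ only in $\Delta$, or in the cell $H[T]$ with $o\in H$ if there is one. Hence it misses $\wt U$, while it meets the closure of $\wt U$. Its endpoints are not in $Z$, so it leaves these cells in both directions and is $V$-good. \qed

\section{The Final Proofs}\label{Final}

\subsection{Functions on the Surface}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
Take $c\in(0,1)$ with $c>HD(A)$, so that $A$ is null. Take $V$ from Proposition \ref{touch} and put $Q=\pi(Q_V)$. Let $\max_Qf\le t<\sup f$. Then $U=\{f>t\}$ is a non-empty open subset of $V$. On the $V$-good geodesic given by Proposition \ref{touch}, the maximum of $f$ is exactly $t$. So $t\in\cM(\phi,f\circ\pi)$, and $t\in\cL(\phi,f\circ\pi)$ by Proposition \ref{lag}.
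\end{proof}

\subsection{Functions on the Unit Tangent Bundle}

In this subsection $c=1/2$ and $A\subset M$ is finite. For $0<r<1/2$ and $T\ge2$, let $V=V(r,T)$ be the projection of the union of the balls $B(x,r)$, $x\in\wt A$, and the interiors of the $H[T]$.

Given $o$, $I$ and $\lambda$, let $E(I,\lambda)$ be the union of $Z$, the shadows $\cO_o(x,2r)$ of the $\lambda$-remote $x\in\wt A$ with $d(o,x)\ge2$, and the shadows of $H[T-1]$ for the $\lambda$-remote $H$. By Corollary \ref{obst},
\begin{equation}\label{Ethin}
E(I,\lambda)\ \text{ is }\ C_A\lambda^c(r^c+e^{-cT})\text{-thin in }I.
\end{equation}

\begin{Rk}\label{good}
Suppose that a line passes within $r$ of $o$, and that its backward and forward endpoints avoid $E(I^-,\lambda)$ and $E(I^+,\lambda)$. By (G1), it meets only finitely many of the balls and horoballs forming $\wt V$. It leaves each of them in both directions, so it is $V$-good.
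\end{Rk}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
Assume $\max F=0$. There are finitely many maximum points, and we let $A$ be their projection to $M$. By nondegeneracy and compactness, there is $C_F$ such that, for small $\rho>0$,
\begin{equation}\label{near}
F(w)\ge-\rho^2\ \Longrightarrow\ d(\pi w,A)\le C_F\rho.
\end{equation}
We show that $-\rho^2$ belongs to both spectra for all small $\rho$.

Let $v_0\in SX$ lift a maximum point, put $o=\pi v_0$, and use the coordinates $v(z)$ of Lemma \ref{coord}. The orbit of $v_0$ may be periodic in $SM$, or pass through other maxima. So we consider the discrete set $\mathcal T=\{s:F(\phi^sv_0)=0\}$. For $s\in\mathcal T$ and a small fixed $\tau>0$, put
$$F_s(v)=\max_{|u|\le\tau}F(\phi^{s+u}v),\qquad v\in\Sigma.$$
Near $v_0$, the maximizing $u$ is unique and is a $C^1$ function of $v$. Hence $F_s$ is $C^2$, with a nondegenerate maximum at $v_0$. By strict differentiability of $v(z)$,
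\begin{equation}\label{blow}
\rho^{-2}F_s(v(\rho z))\longrightarrow-q_s(z)\qquad(\rho\to0),
\end{equation}
uniformly on bounded sets and together with all difference quotients. Here $q_s$ is the positive definite quadratic form
$$q_s(z)=\min_{u\in\re}\Big(-\tfrac12\operatorname{Hess}F\big(D\phi^sDv(0)z+u\dot\phi\big)\Big).$$
Only finitely many Hessians occur. By hyperbolicity, $q_s\to\infty$ as $|s|\to\infty$, uniformly on compact sets that miss the two axes.

Choose $z_0$ outside the axes, the zero sets of the partial derivatives of all $q_s$, and the zero sets of all non-zero differences $q_s-q_{s'}$. Only countably many lines through $0$ are excluded. Rescale $z_0$ so that $\min_sq_s(z_0)=1$, and let $q$ be the form attaining this minimum. There are $\mu>0$ and a small rectangle $P=I^-\times I^+$ centered at $z_0$ such that:
\begin{itemize}
\item $|I^-|\,|\partial_\zeta q|$ and $|I^+|\,|\partial_\xi q|$ take values in $[\frac54\mu,\frac74\mu]$ on $P$;
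\item $q_s>q$ on $P$ whenever $q_s\ne q$.
\end{itemize}
Let $S\ge3$ satisfy $\pm S\notin\mathcal T$, and be so large that $q=q_s$ for some $|s|<S$. Put
$$G(z)=\max_{|s|\le S}F(\phi^sv(z)).$$
For small $\rho$, the function $G$ on $\rho P$ is the maximum of the $F_s\circ v$ with $s\in\mathcal T$, $|s|<S$ and $q_s=q$. By \eqref{blow}, $G$ is $\rho^2\mu$-regular on $\rho P$, and $G(\rho z_0)=-\rho^2+o(\rho^2)$.

Choose $C_2$, independent of $S$ and $\rho$, with $d(o,\pi v(z))+C_F\rho\le C_2\rho$ for $z\in\rho P$. Let $E_\rho$ be the union of the $\cO_o(x,C_2\rho)$ over the $x\in\wt A$ with $d(o,x)\ge S-1$. For the arcs $\rho I^\pm$, these points are $\lambda$-remote with $\lambda=3e^{1-S}/(\rho|I^\pm|)$, and $\lambda\ge1$ for small $\rho$. By Corollary \ref{obst}(b), $E_\rho$ is $O(e^{-cS})$-thin in $\rho I^\pm$, with a constant independent of $S$ and $\rho$.

Using also \eqref{Ethin}, we can thus fix $S$, $r$ and $T$ so that $E^\pm=E_\rho\cup E(\rho I^\pm,1)$ is $\eps_1$-thin in $\rho I^\pm$ for all small $\rho$. Corollary \ref{level} gives $z=(\zeta,\xi)\in\rho P$ with
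$$G(z)=-\rho^2,\qquad\zeta\notin E^-,\qquad\xi\notin E^+.$$
If $F(\phi^sv(z))>-\rho^2$ for some $|s|>S$, then \eqref{near} and (G1) would put $\zeta$ or $\xi$ in $E_\rho$. Hence $m_F(v(z))=-\rho^2$.

The geodesic of $v(z)$ is $V$-good by Remark \ref{good}. The set $V$ does not depend on $\rho$, and $\max_{Q_V}F<0$. So Proposition \ref{lag} gives $-\rho^2\in\cL(\phi,F)$ for all small $\rho$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
Let $\mathcal U$ be the interior of the set of $C^1$ functions whose two spectra share an interval. Let $F\in C^1(SM,\re)$. If $F$ attains its supremum, add a small bump function to make the maximum point unique. In either case there is a one-point set $A\subset M$ with $F<\sup F$ outside $\pi^{-1}(A)$.

The $\omega$-limit set of a geodesic given by Proposition \ref{touch} is a non-empty compact invariant set $\Lambda$ that misses $\pi^{-1}(A)$. Shrink the horoballs of $\cH$ and choose $\delta\in(0,1)$ so that $\pi\wt\Lambda$ is at distance more than $3\delta$ from $\wt A\cup\bigcup H$. Put $\lambda=e^{3C_0}/\delta$. By \eqref{Ethin}, we can fix $r<\delta/2$ and $T$ so that $E(I,\lambda)$ is $\eps_1$-thin in $I$ for all $o$ and $I$. With $V=V(r,T)$, we have $\Lambda\subset Q_V$ and $\max_{Q_V}F<\sup F$.

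By (G2), the lines asymptotic in both directions to orbits of $\wt\Lambda$ are dense. Choose one, $\gamma_0$, along which $F$ exceeds $\max_{Q_V}F$. The supremum of $F$ along it is attained, say at $v_0=\dot\gamma_0(0)$. In $SM$, this vector lies outside $Q_V$, so its orbit does not accumulate on it. By adding a small smooth function supported near $v_0$ and off $Q_V$, we may therefore assume that:
\begin{itemize}
\item $s\mapsto F(\phi^sv_0)$ attains its maximum only at $s=0$;
\item $dF(v_0)$ vanishes on neither $E^s$ nor $E^u$.
\end{itemize}
We show that now $F\in\mathcal U$.

Put $o=\gamma_0(0)$ and use the coordinates of Lemma \ref{coord} at $v_0$. Fix $S\ge3$ such that $\gamma_0(s)$ is at distance more than $3\delta$ from $\wt A\cup\bigcup H$ for $|s|\ge S$. Since $dF(v_0)\dot\phi=0$, both partial derivatives $a^-,a^+$ of $F\circ v$ at $0$ are non-zero. For small $\mu>0$, let $P=I^-\times I^+$ be the rectangle centered at $0$ with $|a^\pm|\,|I^\pm|=\frac32\mu$.

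By strict differentiability, there is $\tau>0$ such that, for small $\mu$, the functions $z\mapsto F(\phi^sv(z))$ with $|s|\le\tau$ are $\mu$-regular on $P$. They have the same signs and satisfy the bounds with a uniform margin. For $z\in P$, the maximum over $|s|\le S$ is attained only where $|s|<\tau$. Once $\mu$ is fixed, these properties persist for every $F'$ that is $C^1$-close to $F$ on a compact set. So
$$G'(z)=\max_{|s|\le S}F'(\phi^sv(z))$$
is $\mu$-regular on $P$. We may also assume that $G'(0)-\mu/4>\max_{Q_V}F'$.

\medskip
\noindent\textbf{Claim:} Let $\mu$ be small, and let $z=(\zeta,\xi)\in P$ satisfy $\zeta\notin E(I^-,\lambda)$ and $\xi\notin E(I^+,\lambda)$. Then the geodesic of $v(z)$ lies outside $\wt V$ for $|s|\ge S$.

\medskip
To prove the Claim, let $\varrho$ be the ray $[o,\xi)$, and define $s_1$ by $W(o,\varrho(s_1))=e^{-C_0}\delta/|I^+|$. For small $\mu$ we have $s_1>S$. By Lemma \ref{dist}(d), $\varrho$ stays within $\delta$ of $\gamma_0$ until time $s_1$. Thus $\varrho([S,s_1])$ misses all the balls $\overline B(x,2r)$, $x\in\wt A$, and all $H\in\cH$.

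If $\varrho$ meets one of these convex sets later, its entry point comes after time $s_1$ and lies within $2$ of $x$ or $x_H$. By Lemma \ref{dist}(a) and the choice of $\lambda$, that $x$ or $H$ is $\lambda$-remote. Since $\xi\notin E(I^+,\lambda)$, the ray misses all $\overline B(x,2r)$ and all $H[T-1]$ after time $S$. For small $\mu$, the forward half of the geodesic stays within $r$ of $\varrho$. The backward half is treated in the same way, and the Claim follows.

Let $|t-G'(0)|\le\mu/4$. Corollary \ref{level} gives $z$ as in the Claim with $G'(z)=t$. The geodesic of $v(z)$ is $V$-good and $m_{F'}(v(z))=t$. By Proposition \ref{lag}, $t$ lies in both spectra of $F'$.
\end{proof}

\section{Functions with Small Spectra}\label{Sharp}

In this section $M$ is closed. Then $\cL(\phi,F)\subset\cM(\phi,F)$, because $\ell_F(v)$ is the Markov value of a point maximizing $F$ on $\omega(v)$.

Call $\xi\in\partial X$ \emph{transitive} if the rays ending at $\xi$ project to dense half-orbits in $SM$. The Liouville measure is ergodic, so by Lemma \ref{coord} Lebesgue-almost every $\xi$ is transitive. A \emph{box} is an embedded set $\{\phi^sv(z):z\in P,\ |s|\le\tau\}\subset SM$, where $P$ is a small rectangle in the coordinates of that lemma. The coordinates $(\zeta,\xi,s)$ on a box are bi-Lipschitz.

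\begin{proof}[\textbf{Proof of Theorem \ref{T4}}]
(a) Let $f\le0$ be smooth and vanish exactly on the $1$-skeleton of a smooth triangulation. The lifted triangles are bounded, so every ray in $X$ meets the lifted skeleton at arbitrarily large times. Both spectra equal $\{0\}$.

(b) Fix $v_0\in SM$. Take an arbitrarily small box $N$ around $v_0$ such that the endpoints of both sides of its rectangle $P$ are transitive. Let $O$ be an open ball around $v_0$ with $\overline O\subset\operatorname{int}N$. Every orbit through $v(\partial P)$ meets $O$. So the set $Y$ of $z\in P$ whose orbits miss $O$ is a compact subset of $\operatorname{int}P$. Take a smooth $\chi\colon SM\to[0,1]$, supported in $N$ and equal to $1$ on $\overline O\cup v(Y)$. Then every orbit that meets $\{\chi>0\}$ also meets $\{\chi=1\}$.

Choose such functions $\chi_n$, with supports shrinking to $v_0$ and $\operatorname{supp}\chi_{n+1}\subset\{\chi_n=1\}$. If $a_n>0$ decreases fast enough, $F=\sum a_n\chi_n$ is smooth, and $v_0$ is its only global maximum point. If $n$ is the largest index for which an orbit meets $\{\chi_n>0\}$, its Markov value is $a_1+\dots+a_n$. If there is no such largest index, the value is $0$ or $\sum a_n$.

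(c) Let $\mathcal U_\eps$ be the set of $F$ whose Markov spectrum is covered by finitely many intervals of total length less than $\eps$. It is $C^0$-open. By Baire's theorem, it suffices to approximate each Lipschitz $F$ in the $C^\alpha$ norm by Lipschitz functions in $\mathcal U_\eps$.

Choose finitely many boxes $N_i$ and Lipschitz functions $p_i\ge0$ on them, such that $p_i\ge1$ near $\partial N_i$ and the sets $\{p_i=0\}$ cover $SM$. Then $F=\max_i(F-p_i)$, where the maximum is over the boxes containing the given point.

Let $\Lambda=\{v:m_F(v)\le\max F-\eps/2\}$. The projections $Y_i^\pm$ of $\Lambda\cap N_i$ to the two sides of the rectangle of $N_i$ are compact. They contain no transitive point, so they have measure zero. Given $\eta>0$, collapse finitely many intervals of total length less than $\eta$ that cover $Y_i^\pm$. This gives $1$-Lipschitz maps $\psi_i^\pm$ of the sides into themselves, which are $\eta$-close to the identity and take finitely many values on $Y_i^\pm$. Put
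$$F_i(\zeta,\xi,s)=(F-p_i)(\psi_i^-\zeta,\psi_i^+\xi,s),\qquad F'=\max_iF_i.$$
Then $\|F'-F\|_\infty=O(\eta)$. For small $\eta$, the function $F_i$ does not attain this maximum near $\partial N_i$. So $F'$ is Lipschitz, with a constant independent of $\eta$. It follows that $\|F'-F\|_{C^\alpha}=O(\eta^{1-\alpha})$.

For $v\in\Lambda$, the value $m_{F'}(v)$ is one of the finitely many numbers $\max_sF_i(\zeta,\xi,s)$ with $(\zeta,\xi)\in Y_i^-\times Y_i^+$. For $v\notin\Lambda$, it lies in a fixed interval of length $\eps/2+O(\eta)$. Hence $F'\in\mathcal U_\eps$ for small $\eta$.
\end{proof}

\appendix
\section{Appendix: Jacobi Fields and Bounded Distortion}

\begin{proof}[\textbf{Proof of Lemma \ref{dist}}]
(a) In polar coordinates about $x$, the metric is $dr^2+J^2d\theta^2$, where $J''=-KJ$, $J(0)=0$ and $J'(0)=1$. Comparison gives
$$\sinh r\le J\le b^{-1}\sinh br,\qquad 1\le J'/J\le b\coth br.$$
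In particular $W\ge e^r/3$. The symmetry of $J$ follows from the constancy of the Wronskian.

Let $y\in[x,z]$. Express the Jacobi field beyond $y$ in terms of its value and derivative at $y$. Since both are nonnegative and $J'\ge J$, we get $J(x,z)\ge J(x,y)J(y,z)$. By monotonicity and symmetry, also $J(x,z)\ge\max\{J(x,y),J(y,z)\}$. Together these give the inequality for $W$.

Differentiating the Jacobi equation in $\theta$ gives
$$(J_\theta'J-J_\theta J')'=-K_\theta J^2,\qquad|K_\theta|\le LJ.$$
Since $J\le J'$, integration yields $|J_\theta'J-J_\theta J'|\le LJ^3/3$, that is, $|(J_\theta/J)'|\le LJ/3$. A second integration yields $|J_\theta/J|\le LJ/3$. So the derivative of $\log J$ along circles, per unit length, is at most $L/3$. Where $J\ge1$ we have $\sinh br\ge b$, so the radial derivative is at most $\sqrt{1+b^2}$. We may take $C_0=\sqrt{1+b^2}+L/3$.

(b) The angular coordinate about $o'$ has gradient of norm $1/J(o',\cdot)$. Consider an arc of angle $\theta$ on a large circle about $o$. Seen from $o'$, it subtends an angle at most
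$$\int\frac{J(o,x)}{J(o',x)}\,d\theta\le e^{C_0d(o,o')}\theta.$$
Let the radius tend to infinity.

(c) Suppose $d(o,x)\ge r+\sigma$. On the convex set $\overline B(x,r)$ we have
$$J(o,\cdot)\ge\sigma W(o,\cdot)\ge\sigma e^{-C_0r}W(o,x).$$
Integrating $1/J(o,\cdot)$ along a segment gives the second bound. The first bound follows from it when $d(o,x)\ge r+1$. Otherwise $W(o,x)\le e^{C_0(r+1)}$, and the first bound is trivial.

(d) On the circle about $o$ through $z$, take the two arcs of length $\delta$ starting at $z$. Along them $J(o,\cdot)\le e^{C_0}W(o,z)$. So each subtends an angle at least $e^{-C_0}\delta/W(o,z)$, and one of them contains $z'$.
\end{proof}

\end{document}
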